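# Exact and tuning-free extremum seeking for mechanical systems with unknown drift and no dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanical system is to be brought to rest at the minimizer of an unknown function of its configuration, and only the value of that function is measured. We solve this problem for unknown inertia, input directions, drift and bounded disturbances, without assuming dissipation or convexity. An explicit controller gives practical stabilization from a whole sublevel set and from arbitrarily large initial velocities. At a nondegenerate minimum it gives exact exponential convergence with bounded input. A switched version, which depends only on the number of inputs, gives global exponential convergence with no tuning. We also show that our growth conditions are sharp, and that global tuning-free convergence is incompatible with bounded input.

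## 1. Introduction

Let $Q$ be a connected Riemannian manifold with Levi-Civita derivative $D$. We consider

$$D_t\dot q=F(t,q,\dot q)+\sum_{i=1}^m u^iY_i(q),\qquad y=\psi(q).\tag{1}$$

Using another affine connection only adds a term quadratic in $\dot q$ to $F$. The controller measures $y$ and nothing else.

### Previous results

Suttner [1, Theorem 1 and Corollary 1] assumes that $F=-R(q)\dot q$ is strictly dissipative. His controller needs constants $\lambda_i,\tilde\lambda_i$ satisfying, for some $\kappa>0$, the matching conditions

$$\sum_i\lambda_i^2(Y_i\psi)Y_i=\kappa\nabla\psi,\qquad \sum_i\lambda_i^2D_{Y_i}Y_i=\sum_i\tilde\lambda_iY_i.\tag{2}$$

If a sublevel set of $\psi$ is compact and contains no critical points other than minimizers, he obtains practical asymptotic stability on a sublevel set of an energy function. This holds in a shifted velocity variable. The true velocity keeps an oscillation whose amplitude does not decrease with the dither frequency. Nonzero drift is left open [1, Remark 4].

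Suttner and Krstić [2] remove the need for dissipation in fully actuated, drift-free, left-invariant systems on Lie groups with known inertia. They prove local practical stability at a nondegenerate minimum. Their non-local result excludes quadratic velocity terms in the equations of motion. Further averaging results for second-order systems appear in [3, 4].

Exact exponential convergence is known for static maps, and locally for plants already stabilized by an inner loop [5]. Adaptive dither frequencies for first-order systems appear in [6].

### What is new

We assume that the minimizer is unique. We drop the absence of drift, the dissipation and the conditions (2), and we need no group structure.

- **Theorem 1** gives practical stabilization of the configuration and the true velocity. It holds on the whole sublevel set and for any known bound on the initial speed. The force may grow quadratically in the velocity, and the minimum may be arbitrarily degenerate.
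- **Theorem 2** gives exact exponential convergence with bounded input on the same region, if the minimum is nondegenerate.
- **Theorem 3** gives one controller, with no plant-dependent parameter, that converges exponentially from every initial velocity. It covers all fully actuated Lagrangian systems with forces of at most linear growth in the velocity, at nondegenerate or analytic minima.
- **Proposition 4** shows that uniqueness of the minimizer cannot simply be dropped, that both growth exponents are sharp, and that Theorems 2 and 3 cannot be merged.

To my knowledge, the conclusions of Theorems 2 and 3 are new even under the hypotheses of [1].

Several ingredients are borrowed. Dithers of bounded velocity, and the associated velocity shift, come from [1, 7]. Phase-lead action on a gradient estimate comes from [2, 8]. Vanishing dither with growing demodulation gain comes from [5]. Our adaptive scale resembles the zooming in [9], and running through an unbounded list of parameters is the classical device of universal adaptive control [10]. The new step is Lemma 5, which controls the unmeasured velocity without physical damping.

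## 2. Hypotheses, controller and results

Let $\psi$ and the $Y_i$ be smooth. Let $F$ be measurable in $t$ and locally Lipschitz in the state, uniformly in $t$. Write

$$Bu=\sum_iu^iY_i,\qquad g=(Y_1\psi,\dots,Y_m\psi).$$

**(H1)** The set $\Omega=\{\psi\le y_0\}$ is compact and contains exactly one critical point $q_*$ of $\psi$, and $y_*:=\psi(q_*)<y_0$.

**(H2)** $|\nabla\psi|\le c|g|$ on $\Omega$ for some $c>0$.

**(F$_\nu$)** The ratio $|F(t,q,v)|/(1+|v|)^\nu$ is bounded when $q$ ranges over a compact set.

Hypothesis (H1) is Assumption 1 of [1] with a unique minimizer. Hypothesis (H2) follows from the first identity in (2). It also holds whenever the $Y_i$ span the tangent spaces. Every force $Y_0(q)-R(q)\dot q$ satisfies (F$_1$), whatever the sign of $R$. We write $d=\operatorname{dist}(q,q_*)$.

### The controller

The parameters are $a,K\ge1$, $\varepsilon\in(0,1]$ and $\rho_\infty\ge0$. Put $\mu=\varepsilon^{-2}$ and

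$$b(\varphi)=\frac{1}{4\sqrt m}(\sin\varphi,\sin2\varphi,\dots,\sin m\varphi),\qquad \Pi(x)=\frac{x}{\max\{|x|,\varepsilon\}}.$$

Thus $|b|\le1/4$, and $32m\,bb^\top$ has mean $I$.

The controller states are a phase $\varphi$, vectors $\xi,n\in\mathbb R^m$ and a speed scale $\rho>0$. Define

$$\ell=\frac{\rho^2}{1+\rho^2},\qquad p=\xi+32m\mu\,y\,b,\qquad \hat\gamma=\frac p{\ell^2},\qquad z=b-n,$$

$$\chi=\min\{1,\max\{0,K|\hat\gamma|-1\}\},\qquad \sigma=K\chi-\frac{\rho-\rho_\infty}{1+\rho^2}.$$

Introduce the *scaled time* $s$ by $ds/dt=\rho+1/\rho$ and $s(0)=0$. A prime denotes $d/ds$. The controller is

$$\begin{gathered}\varphi'=\mu^2,\qquad \xi'=-\mu p-32m\mu\,y\,b',\qquad n'=\mu(\Pi(\hat\gamma)-n),\qquad \rho'=\sigma\rho,\\ u=(1+\rho^2)\big(z'+(\sigma+a)z\big).\end{gathered}\tag{3}$$

It starts from $\varphi=0$ and $\xi=n=0$.

Both $b'=\mu^2\,db/d\varphi$ and $z'=b'-n'$ are explicit functions of $y$ and the controller state. So (3) is a locally Lipschitz output feedback that does not differentiate $y$. In real time,

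$$\dot\rho=\sigma(1+\rho^2)=K(1+\rho^2)\chi-(\rho-\rho_\infty).\tag{4}$$

The vector $\hat\gamma$ estimates $g/\ell$, and $n$ estimates its direction. The commanded velocity is $\rho Bz$. Far from $q_*$ the scale $\rho$ grows quickly, so the velocity error shrinks relative to $\rho$. Near $q_*$ the term containing $a$ damps this error, and $\rho$ can decrease again.

### Results

**Theorem 1 (practical stabilization).** Assume (H1), (H2) and (F$_2$). There is a constant $C$ such that, for every $a\ge C$, every $\rho_\infty>0$ and every sufficiently large $K$, there is $M$ with the following property.

For each $\delta>0$ there are $T,\delta',\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, every solution of (1), (3) with

$$q(0)\in\Omega,\qquad \rho(0)\ge\max\{|\dot q(0)|,\rho_\infty\}$$

exists for all $t\ge0$, has bounded input, and satisfies:

1. $y(t)\le y(0)+C/a$ and $|\dot q(t)|\le C\rho_\infty+M\rho(0)e^{-t}$ for all $t\ge0$;
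2. $d(t)\le\delta$ for all $t\ge T$;
3. if $\rho(0)=\rho_\infty$ and $d(0)+|\dot q(0)|\le\delta'$, then $d(t)\le\delta$ and $|\dot q(t)|\le C\rho_\infty$ for all $t\ge0$.

The residual speed $C\rho_\infty$ can be made arbitrarily small. As in [1], the velocity bound is independent of the dither frequency parameter.

**Theorem 2 (exact convergence with bounded input).** Assume (H1), (H2), (F$_2$), and that the Hessian of $\psi$ at $q_*$ is positive definite. Take $\rho_\infty=0$, $K=a^3$ and $\varepsilon=a^{-6}$. For every sufficiently large $a$ there is $M$ such that every solution with $q(0)\in\Omega$ and $\rho(0)\ge|\dot q(0)|$ exists for all $t\ge0$, has bounded input, and satisfies

$$d(t)+|\dot q(t)|^2+\rho(t)^2\le Me^{-2t}\big(d(0)+\rho(0)^2\big).$$

For the third result, fix an allowed overshoot $\beta>0$, for example $\beta=1$. The **universal controller** runs (3) in stages $j=1,2,\dots$, with $\rho_\infty=0$ and $\rho(0)=1$.

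- Stage $j$ starts at scaled time $s_j$, where $s_1=0$. It uses
$$a_j=e^{j^2},\qquad K_j=e^{j^3},\qquad \varepsilon_j=e^{-j^4}.$$
- At its start, $\xi$ is reset so that $p=0$. The states $\varphi,n,\rho$ keep their values.
- It ends as soon as $s=s_j+1$ or $y=y(s_j)+2^{-j}\beta$.

We use the Łojasiewicz inequality:

**(Ł)** For some $\vartheta\in(0,1)$ and $c'>0$, we have $(\psi-y_*)^{1-\vartheta}\le c'|\nabla\psi|$ near $q_*$.

It holds at nondegenerate minima. It also holds whenever $\psi$ is real analytic in a chart at $q_*$ [11]. The controller does not know $\vartheta$ or $c'$.

**Theorem 3 (tuning-free convergence).** Assume (H1), (H2), (F$_1$) and (Ł). Let $\psi(q(0))\le y_0-\beta$, and let $\dot q(0)$ be arbitrary. Under the universal controller the solution exists for all $t\ge0$, with finitely many stages in each bounded time interval. It satisfies $y(t)\le y(0)+\beta$ and

$$d(t)=O(e^{-2t}),\qquad |\dot q(t)|=O(e^{-t}).$$

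If (H1) and (H2) hold for every $y_0>y_*$, this applies to every initial state.

For example, consider any smooth Euler–Lagrange system on $\mathbb R^m$,

$$\mathcal M(q)\ddot q+\mathcal C(q,\dot q)\dot q+\mathcal R(q)\dot q+\nabla\mathcal P(q)=u+\tau(t),$$

with bounded $\tau$. Let $\psi$ be any coercive analytic function with a single critical point. Theorem 3, applied with the metric $\mathcal M$, shows that one controller works globally for all these systems and objectives.

## 3. The main estimate

Assume (H1), (H2) and (F$_2$). Note that (F$_1$) implies (F$_2$).

We have $\nabla\psi\ne0$ and $g\ne0$ on $\{\psi=y_0\}$. Hence $\Omega$ has a compact neighborhood $\Omega'$ in which $q_*$ is the only critical point and (H2) holds, after enlarging $c$. Choose $y_1>y_0$ with $\psi>y_1$ on $\partial\Omega'$, and put

$$\Sigma=\Omega'\cap\{\psi\le y_1\}.$$

A curve starting in $\Omega$ cannot leave $\Sigma$ before $\psi$ reaches $y_1$.

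From now on, $C$ denotes constants that depend on the plant and on $\Sigma$, but not on the controller parameters or the solution. Arguments of functions refer to scaled time unless $t$ is written. Differential inequalities hold almost everywhere.

Put

$$V=\dot q/\rho,\qquad W=V-Bz,\qquad \gamma=g/\ell.$$

The conditions $|n|\le1$ and $\rho\ge\rho_\infty$ are invariant under (3). Hence, while $q\in\Sigma$,

$$|z|\le\tfrac54,\qquad |n'|\le2\mu,\qquad -\tfrac12\le\sigma\le K,\qquad |V|\le|W|+C.$$

Direct differentiation gives

$$q'=\ell V,\qquad \ell'=2\sigma\ell(1-\ell),\qquad p'=-\mu p+32m\mu\,y'b,\tag{5}$$

and $D_sV=-\sigma V+(F+Bu)/(1+\rho^2)$. Substituting $u$, we get

$$D_sW=-\sigma W+aBz+h=-(\sigma+a)W+aV+h,\tag{6}$$

where $h=F/(1+\rho^2)-\ell\,(D_VB)z$. For $\nu\in\{1,2\}$ we have $(1+\rho|V|)^\nu\le(1+\rho^2)(1+|V|)^\nu$. So (F$_\nu$) gives

$$|h|\le C(1+|W|)^\nu\quad\text{uniformly in }\rho\in(0,\infty).\tag{7}$$

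**Continuation.** Suppose that $q\in\Sigma$ and $W$ is bounded on a bounded $s$-interval. Then the whole state stays in a compact set, because $(\log\rho)'$ and $\xi'+\mu\xi$ are bounded. Since also $dt/ds\le1/2$, the solution extends beyond that interval. Note too that, for fixed parameters, $u$ is bounded whenever $\rho$ is.

**Lemma 5.** There is a constant $C_0$ with the following property. Let

$$A\ge1,\qquad a\ge C_0A,\qquad K\ge a^2,\qquad \varepsilon\le K^{-2}.$$

Consider a solution that stays in $\Sigma$ on an $s$-interval starting at $0$. Assume $p(0)=0$, $|n(0)|\le1$, $\rho(0)\ge\rho_\infty$ and $|W(0)|\le A$; the initial phase is arbitrary. Suppose that along this solution

$$d\ge\ell/a^2\quad\Longrightarrow\quad|\gamma|\ge4/K.\tag{T}$$

Then the following hold on that interval.

**(a)** $|W(s)|\le C/a+2|W(0)|e^{-as/4}$.

**(b)** For $s\ge\varepsilon$, we have $\chi=1$ if $|\gamma|\ge4/K$, and $\chi=0$ if $|\gamma|\le1/(2K)$.

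**(c)** If $s\ge\varepsilon$, $|W|\le1/(4c)$ and $|\gamma|\ge\varepsilon$, then $y'\le-\ell|g|/4$. The condition on $W$ holds for all $s\ge1$.

**(d)** $y(s)\le y(0)+CA/a$ for $s\le1$.

*Proof.* We increase $C_0$ finitely many times, and no constant $C$ depends on it.

We work on the largest initial subinterval on which $|W|\le3A$. Once (a) is proved there, it gives $|W|\le5A/2$, so this subinterval is the whole interval.

For large $C_0$, equations (6) and (7) give

$$1+|V|+|W|\le a,\qquad |D_sW|\le CKa.\tag{8}$$

Since $\varepsilon Ka\le1/a$, it follows that

$$|W(s)|\le|W(0)|+C/a\qquad(s\le\varepsilon).\tag{9}$$

*Step 1: the gradient estimate.* Put

$$G=\ell g,\qquad N=\ell^2+|G|=\ell^2(1+|\gamma|),\qquad r=\ell\langle\nabla\psi,W\rangle-G\cdot n.$$

Then $y'=G\cdot b+r$. By (5) and (8),

$$|G'|\le2K|G|+C\ell^2a\le CKN,\qquad |N'|\le CKN.$$

By (H2), $\ell|\nabla\psi|\le cN$, so $|r|\le CaN$. Moreover,

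$$r'=\ell'\langle\nabla\psi,W\rangle+\ell^2\operatorname{Hess}\psi(V,W)+\ell\langle\nabla\psi,D_sW\rangle-G'\cdot n-G\cdot n'.$$

Since $\mu\ge K^4$, this gives $|r'|\le C(Ka+a^2+K+\mu)N\le C\mu N$.

Let $\Phi_1(\varphi)$ and $\Phi_2(\varphi)$ be periodic primitives of the zero-mean functions $32m\,bb^\top-I$ and $32m\,b$. Define

$$\zeta=p-G-\mu^{-1}(\Phi_1G+\Phi_2r).$$

Using (5) and $\varphi'=\mu^2$, we find

$$\zeta'+\mu\zeta=-G'-(\Phi_1G+\Phi_2r)-\mu^{-1}(\Phi_1G'+\Phi_2r').$$

The right side has norm at most $CKN$. Therefore

$$(|\zeta|/N)'\le-(\mu-CK)|\zeta|/N+CK\le-\tfrac\mu2|\zeta|/N+CK.$$

Also $|\zeta(0)|\le2N(0)$. For $s\ge\varepsilon/2$ we obtain $|p-G|/N\le2e^{-1/(4\varepsilon)}+CK/\mu$, and hence

$$|\hat\gamma-\gamma|\le CK\varepsilon^2(1+|\gamma|)\le\frac{1+|\gamma|}{4K}.\tag{10}$$

Thus $|\gamma|\ge4/K$ implies $|\hat\gamma|\ge2/K$, and $|\gamma|\le1/(2K)$ implies $|\hat\gamma|\le1/K$. This proves (b).

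*Step 2: the descent direction.* We use the elementary inequality

$$|\Pi(x)-\Pi(\bar x)|\le\frac{2|x-\bar x|}{\max\{|x|,\varepsilon\}}\le\frac{4|x-\bar x|}{\varepsilon(1+|x|)}.$$

With (10), it gives $|\Pi(\hat\gamma)-\Pi(\gamma)|\le CK\varepsilon$ for $s\ge\varepsilon/2$. By (5), $|\gamma'|\le C|V|+2K|\gamma|\le CK(1+|\gamma|)$. Hence $|\Pi(\gamma)'|\le CK/\varepsilon=CK\varepsilon\mu$. For $s\ge\varepsilon/2$ we therefore have

$$|n-\Pi(\gamma)|'\le-\mu|n-\Pi(\gamma)|+CK\varepsilon\mu.$$

For $s\ge\varepsilon$ this yields $|n-\Pi(\gamma)|\le2e^{-1/(2\varepsilon)}+CK\varepsilon\le1/4$. Inserting this and $|b|\le1/4$ into $y'=G\cdot b+r$ gives

$$y'\le\ell|g|\Big(c|W|+\tfrac12-\min\{1,|\gamma|/\varepsilon\}\Big)\qquad(s\ge\varepsilon).\tag{11}$$

*Step 3: the velocity error.* Let $X$ be a smooth vector field that equals $\sum_kx^k\partial_k$ near $q_*$, in a chart centered at $q_*$. Then $X$ vanishes at $q_*$, and its covariant derivative there is the identity. So on $\Sigma$,

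$$|X|\le Cd,\qquad |D_vX-v|\le Cd\,|v|.$$

Define

$$P=\frac{X(q)}{a\max\{d,\ \ell/a^2\}},\qquad Z=W-P,\qquad \Lambda=\sigma+a.$$

Then $|P|\le C/a$ and $\Lambda\ge\max\{a/2,|\sigma|\}$. By (6),

$$D_sZ=-\Lambda Z+E,\qquad E=h-\Lambda P+(aV-D_sP).$$

The maximum in $P$ is locally Lipschitz in $s$. Almost everywhere, its derivative equals that of any branch attaining it. Let $s\ge\varepsilon$.

*Case $d\le\ell/a^2$.* Here $P=aX/\ell$, so $D_sP=aD_VX-2\sigma(1-\ell)P$. Since $d\le a^{-2}$,

$$|aV-D_sP|\le Cad|V|+C|\sigma|/a\le C(|V|+\Lambda)/a.$$

*Case $d>\ell/a^2$.* Since $|d'|\le\ell|V|$, we have $|D_sP|\le C\ell|V|/(ad)\le Ca|V|$. By (T) and (b), $\chi=1$, so $\Lambda\ge K\ge a^2$. Hence

$$|aV-D_sP|\le Ca|V|\le C\Lambda|V|/a.$$

In both cases, (7) gives $|E|\le C(\Lambda/a)(1+|W|^2)$. Now $|W|^2\le3A(|Z|+C/a)$ and $a\ge C_0A$. For large $C_0$, therefore, $|E|\le\frac\Lambda2(|Z|+C/a)$, and

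$$|Z|'\le-\tfrac\Lambda2\big(|Z|-C/a\big)\qquad(s\ge\varepsilon).$$

So the positive part of $|Z|-C/a$ decays at rate at least $a/4$. Together with (9), $|P|\le C/a$ and $e^{a\varepsilon/4}\le2$, this proves (a).

*Step 4: conclusion.* For $s\ge1$, (a) gives $|W|\le CA/a\le1/(4c)$. Thus (c) follows from (11).

For $s\le\varepsilon$ we have $|y'|\le C|V|\le CA$. For $s\ge\varepsilon$, (11) gives $y'\le C|W|+\varepsilon$, because $\ell|g|<\varepsilon$ whenever $|\gamma|<\varepsilon$. Integrating and using (a) proves (d). ∎

## 4. Proofs of Theorems 1 and 2

In both theorems $p(0)=z(0)=0$ and $|W(0)|=|\dot q(0)|/\rho(0)\le1$. We use Lemma 5 with $A=1$. It gives $|W|\le3$, and hence

$$|\dot q|\le C\rho.\tag{12}$$

In each proof we first work up to a possible exit from $\Sigma$ and show that $y\le y(0)+C/a$. For large $a$ this bound is less than $y_1$. So there is no exit, and by continuation the solution exists for all $s\ge0$.

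### Proof of Theorem 1

We have $\ell_\infty\le\ell<1$, where $\ell_\infty=\rho_\infty^2/(1+\rho_\infty^2)$. The function $g$ has no zero on the compact set $\Sigma\cap\{d\ge\ell_\infty/a^2\}$, and $|\gamma|\ge|g|$. Hence (T) holds for all large $K\ge a^2$. Fix such a $K$.

For $\eta>0$, let $k(\eta)>0$ be a lower bound for $|g|$ on $\Sigma\cap\{\psi\ge y_*+\eta\}$. Put

$$S(\eta)=1+\frac{4(y_1-y_*)}{\ell_\infty k(\eta)}.$$

Choose $\eta_0\in(0,y_0-y_*)$ such that $|g|\le\ell_\infty/(2K)$ on $\{\psi\le y_*+\eta_0\}$, and put $S_0=S(\eta_0)$.

Given $\delta$, choose a positive $\eta\le\min\{\eta_0,1/a\}$ such that $d\le\delta$ on $\{\psi\le y_*+\eta\}$. Let $\varepsilon\le\min\{K^{-2},k(\eta)\}$. By (c),

$$y'\le-\ell_\infty|g|/4\qquad\text{whenever }s\ge1\text{ and }y\ge y_*+\eta.\tag{13}$$

With (d), this gives $y\le y(0)+C/a$. So the solution exists for all $s\ge0$.

By (13), $y\le y_*+\eta_0$ for $s\ge S_0$, and then $\chi=0$ by (b). Hence $\rho_\infty\le\rho\le e^{KS_0}\rho(0)$ at all times. In particular, $u$ is bounded and $t\to\infty$ as $s\to\infty$.

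Since $s\ge2t$, equation (4) gives

$$\rho(t)\le\rho_\infty+e^{(K+1/2)S_0}\rho(0)e^{-t}.$$

The number $S_0$ does not depend on $\delta$ or $\varepsilon$, so (12) proves assertion 1. By (13), $y\le y_*+\eta$ for $s\ge S(\eta)$. This proves assertion 2 with $T=S(\eta)/2$.

For assertion 3, choose $\delta'$ so small that $y(0)\le y_*+\eta/2$ and $|W(0)|\le1/(16c)$. Since $a$ is large, (a) gives $|W|\le1/(4c)$ for all $s$. For small $\varepsilon$, the bound $|y'|\le C$ gives $y\le y_*+\eta$ on $[0,\varepsilon]$. By (c), this inequality persists for all $s$.

Thus $d\le\delta$ always, and $\chi=0$ for $s\ge\varepsilon$. Consequently $\rho\le e^{K\varepsilon}\rho_\infty\le2\rho_\infty$, and (12) finishes the proof. ∎

### Proof of Theorem 2

Put $\Delta=\sqrt{\psi-y_*}$ and $\theta=\Delta/\ell$. By nondegeneracy and (H2), there is $L\ge1$ such that, on $\Sigma$, each of $d$, $|g|$, $\Delta$ is at most $L$ times any other. Since $K=a^3$, condition (T) holds for $a\ge4L$.

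If $s\ge1$ and $\theta\ge L\varepsilon$, then $|\gamma|\ge\varepsilon$, and (c) gives

$$\Delta'\le-\frac{\ell}{8L}.\tag{14}$$

Since $\theta\ge\Delta$, we get $\Delta\le\max\{\Delta(1),L\varepsilon\}$ for $s\ge1$. With (d), this gives $y\le y(0)+C/a$. So the solution exists for all $s\ge0$.

*The ratio $\theta$ decreases.* By (5),

$$\theta'=\Delta'/\ell-2\sigma(1-\ell)\theta.$$

Let $s\ge1$ and $\theta\ge L\varepsilon$. If $\theta\ge4L/K$, then $\chi=1$, so $-2\sigma(1-\ell)\theta\le0$. Otherwise $-2\sigma(1-\ell)\theta\le\theta\le4L/K\le1/(16L)$ for large $a$. In both cases,

$$\theta'\le-\frac1{16L}.$$

So there is a first $\bar s\ge1$ with $\theta\le L\varepsilon$, and this inequality persists. Let $\bar t$ be the corresponding real time.

For $t\ge\bar t$ we have $|\gamma|\le L^2\varepsilon\le1/(2K)$, so $\chi=0$. Therefore

$$\rho(t)=\rho(\bar t)e^{-(t-\bar t)},\qquad d\le L^2\varepsilon\ell\le\rho^2\qquad(t\ge\bar t).\tag{15}$$

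In particular, $s$ is bounded on bounded $t$-intervals, so the solution exists for all $t\ge0$.

*The time $\bar t$ is at most $1$.* The interval $0\le s\le1$ takes real time at most $1/2$. After it, while $\theta\ge4L/K$, equation (4) gives $\frac{d}{dt}\arctan\rho=\sigma\ge K/2$. This phase lasts real time at most $\pi/K$. The remaining phase lasts scaled time at most $64L^2/K$. Thus $\bar t\le1$ for large $a$.

*The transient.* Let $M$ denote constants that may also depend on $a$. On $0\le s\le1$ we have $\rho\le e^K\rho(0)$ and $|d'|\le C\rho^2$. Hence

$$d+\rho^2\le M\big(d(0)+\rho(0)^2\big)\tag{16}$$

on that interval. On $[1,\bar s]$ the function $\Delta$ decreases, and by (14),

$$\big(\log(1+\rho^2)\big)'=2\sigma\ell\le-16LK\Delta'.$$

Since $\Delta$ is bounded on $\Sigma$, it follows that

$$\rho^2\le(1+\rho(1)^2)e^{16LK\Delta(1)}-1\le M\big(\rho(1)^2+\Delta(1)\big).$$

So (16) holds on all of $[0,\bar s]$. Together with (12), (15) and $\bar t\le1$, this gives the stated estimate. The input is bounded because $\rho$ is. ∎

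## 5. Proof of Theorem 3

Put $\Delta=(\psi-y_*)^\vartheta$. By (H1), (H2) and compactness, (Ł) extends to

$$(\psi-y_*)^{1-\vartheta}\le C|\nabla\psi|\le C|g|\qquad\text{on }\Omega.\tag{17}$$

Negative gradient lines in $\Omega$ converge to $q_*$. By (17), $\Delta$ decreases along them at rate at least $1/C$ per unit length, so $d\le C\Delta$. Also $g(q_*)=0$, and (17) gives $\psi-y_*\le C|g|$. In summary,

$$|g|\le Cd,\qquad d\le C\Delta,\qquad \Delta\le C|g|^\vartheta\qquad\text{on }\Omega.\tag{18}$$

Below, "late" means that $j$ exceeds a bound that may depend on the solution.

*Step 1: bounds valid in every stage.* The stopping rule gives $y\le y(0)+\beta\le y_0$, so $q$ stays in $\Omega$. The vector $W$ is continuous across resets.

The first form of (6), with (7) for $\nu=1$ and $\sigma\ge-1/2$, gives

$$|W|'\le C(1+|W|)+Ca_j$$

in stage $j$. Thus $W$ is bounded in each stage. By continuation, every stage is completed.

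The numbers $w_j=1+|W(s_j)|$ satisfy $w_{j+1}\le C(w_j+a_j)$. Since $a_{j-1}/a_j\to0$, this implies $w_j=O(a_{j-1})$. Therefore

$$w_j/a_j=O(e^{-2j}).\tag{19}$$

Next, $(1/\rho)'=-\sigma/\rho\le1$, and $s\le j$ in stage $j$. So $1/\rho\le1+j$ there, which gives

$$\ell\ge\frac1{5j^2}\qquad\text{in stage }j.\tag{20}$$

*Step 2: Lemma 5 applies to all late stages.* If $d\ge\ell/a_j^2$ in stage $j$, then (18) and (20) give $|\gamma|\ge|g|\ge e^{-Cj^2}$. This exceeds $4/K_j$ for late $j$, so (T) holds. By (19), the parameter conditions of the lemma also hold for late $j$, with $A=w_j$.

By (d) and (19), $y$ rises by at most $O(e^{-2j})<2^{-j}\beta$ in a late stage. Hence late stages have scaled length exactly $1$, and $s_j\to\infty$.

By (a),

$$|W(s_{j+1})|\le C/a_j+2w_je^{-a_j/4}\to0.$$

A second use of (a) gives $|W(s)|\to0$ as $s\to\infty$.

Let $J_j=[s_j+\varepsilon_j,s_{j+1}]$. There is a constant $L$ such that, with $\Delta_j=L\varepsilon_j^\vartheta$, the following hold in every late stage:

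- **(i)** On $[s_j,s_j+\varepsilon_j]$, the function $\Delta$ changes by at most $\Delta_j$.
- **(ii)** On $J_j$, we have $\Delta'\le-\ell/L$ whenever $\Delta\ge\Delta_j$.

Statement (i) follows from $|y'|\le C$. For (ii), (18) shows that $\Delta\ge\Delta_j$ implies $|\gamma|\ge|g|\ge\varepsilon_j$ when $L$ is large. Then (c) and (17) give the claim.

*Step 3: $\Delta(s_j)\le j^{-3}$ for infinitely many $j$.* Suppose instead that $\Delta(s_j)>j^{-3}$ for all late $j$. By (ii), $\Delta$ cannot cross the level $(j+1)^{-3}>\Delta_j$ upward on $J_j$. Hence $\Delta>(j+1)^{-3}$ throughout $J_j$.

By (18), $|\gamma|\ge4/K_j$ on $J_j$, so $\chi=1$ there. Thus $\log\rho$ gains at least $(K_j-1)/2$ in each late stage. It never drops by more than $1/2$ within a stage, so $\ell\to1$.

Now (i) and (ii) give

$$\Delta(s_{j+1})\le\Delta(s_j)+\Delta_j-\frac1{4L}$$

for all late $j$. This contradicts $\Delta\ge0$.

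*Step 4: convergence.* Take a late $j$ with $\Delta(s_j)\le j^{-3}$. By (20),

$$\int_{J_j}\frac{\ell}{L}\,ds\ge\frac1{10Lj^2}>j^{-3}+\Delta_j.$$

So (i) and (ii) give $\Delta(s_{j+1})\le\Delta_j\le(j+1)^{-3}$. By induction, this holds for all larger $j$.

Consequently $\Delta\le2\Delta_{j-1}$ throughout each late stage $j$. By (18) and (20),

$$d+|g|\le Ce^{-\vartheta(j-1)^4}\le\frac{\ell}{2K_j}.\tag{21}$$

By (b), $\chi=0$ on $J_j$. Since $\sum_jK_j\varepsilon_j<\infty$, we conclude that $\int_0^\infty K\chi\,ds<\infty$.

Integrating $(\log\rho)'=K\chi-dt/ds$ gives

$$\log\rho(t)=-t+\int_0^{s(t)}K\chi\,ds.$$

Thus $e^{-t}\le\rho(t)\le Me^{-t}$ for some $M$. In particular, $s$ is bounded on bounded $t$-intervals. Since $s_j\to\infty$, the solution exists for all $t\ge0$ and the stages do not accumulate.

Finally, $|\dot q|=\rho|V|=O(e^{-t})$, and (21) gives $d\le\ell\le\rho^2=O(e^{-2t})$ for large $t$. ∎

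## 6. Sharpness

Here a *controller* is any deterministic causal rule that turns the output history into a locally integrable input.

**Proposition 4.**

1. There is a fully actuated plant with $F=0$, satisfying Assumption 1 of [1] with a circle of minimizers, for which no controller achieves $\limsup_{t\to\infty}|\dot q|<1$ for all initial speeds at most $1$.
2. For every $\nu>1$ there is a plant satisfying (H1), (H2) and (F$_\nu$), with a nondegenerate minimum, for which no controller produces complete solutions for all initial velocities.
3. For every $\nu>2$ there is such a plant, and an initial state, from which no input at all steers $q$ near $q_*$.
4. Suppose a controller achieves $q(t)\to0$, from every initial state, for every scalar plant $\ddot q=F(t)+u$, $y=q^2+y_*$ with $F$ bounded and $y_*\in\mathbb R$. Then its input is unbounded along every one of these closed-loop solutions.

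By part 2, Theorem 3 fails for $\nu>1$, and Theorems 1 and 2 need a known bound on the initial speed. By part 3, they fail for $\nu>2$. By part 4, no controller as general as that of Theorem 3 has bounded input.

*Proof.* **1.** On $\mathbb R\times S^1$ take $\ddot x=u^1$, $\ddot\alpha=u^2$ and $y=x^2$. Consider two initial states with the same configuration, $\dot x=0$ and $\dot\alpha=\pm1$. They produce the same output and input, so their angular velocities differ by $2$ forever.

**2 and 3.** Use polar coordinates $(r,\alpha)$ on $\mathbb R^2$, with $\psi=r^2$ and metric $dr^2+f(r)^2d\alpha^2$. Here $f$ is smooth and positive for $r>0$, equals $r$ near $0$, and equals $1$ for $r\ge1$.

Let $\omega(r)$ be a smooth cutoff equal to $0$ near $0$ and to $1$ for $r\ge1$. Take

$$Y_1=\omega\,\partial_r,\qquad Y_2=(1-\omega)\partial_{x_1},\qquad Y_3=(1-\omega)\partial_{x_2},$$

where $x_1,x_2$ are Cartesian coordinates. Then (H1) and (H2) hold for every $y_0>0$. With $F=\omega F_0\,\partial_\alpha$, the equations for $r\ge1$ are

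$$\ddot r=u^1,\qquad \ddot\alpha=F_0.$$

Start at $r=2$ with $\dot r=0$ and $\dot\alpha>0$.

For part 2, take $F_0=|\dot\alpha|^\nu$. While $r>1$, the output and input do not depend on $\dot\alpha(0)$. So $r$ cannot reach $1$ before some positive time independent of $\dot\alpha(0)$. The blow-up time $\dot\alpha(0)^{1-\nu}/(\nu-1)$ is smaller than this when $\dot\alpha(0)$ is large.

For part 3, take $F_0=|\dot r|\,|\dot\alpha|^{\nu-1}$. Then

$$\frac d{dt}\dot\alpha^{2-\nu}=-(\nu-2)|\dot r|.$$

If $\dot\alpha(0)^{2-\nu}<\nu-2$, then $\int|\dot r|\,dt<1$ as long as the solution exists. So $r$ never reaches $1$.

**4.** Suppose $u$ is bounded along one such solution. Then $q$ and $\ddot q$ are bounded, and hence so is $\dot q$. The function $\tilde q=\sqrt{1+q^2}$ therefore has bounded second derivative.

It solves $\ddot{\tilde q}=\tilde F(t)+u$ with the bounded force $\tilde F=\ddot{\tilde q}-u$. The output $\tilde q^2+y_*-1$ equals $y$. So $\tilde q$ is a closed-loop solution for another plant of the family. But $\tilde q\ge1$, a contradiction. ∎

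## 7. Scope

Measurements are assumed exact, and the constants $M$ can be very large. In Theorems 2 and 3 the real-time dither frequency and the demodulation gain grow without bound, whereas in Theorem 1 they remain bounded.

Non-isolated minimizers, which [1] allows in the damped drift-free case, are not covered; Proposition 4(1) shows that they require further hypotheses. I do not know whether tuning-free convergence, without a rate, is possible when (Ł) fails.
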